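\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}
\def\inte{\operatorname{int}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}
\title{Bowen's formula for Zorich maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove Bowen's formula for all piecewise smooth Zorich maps in dimension $d\geq 3$ and all large values of the parameter. The non-escaping points of the Julia set and its points with bounded orbit have the same Hausdorff dimension, and this dimension is the critical exponent of a non-conformal Poincar\'e series. We also show that the dimension is less than $d$ throughout the standard parameter range if the Jacobian is H\"older continuous. For such maps this answers a question of Bergweiler and Ding.
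\end{abstract}

\section{Introduction}\label{intro}
Two sets are central to the iteration of a transcendental entire function $f$: the \emph{Julia set} $J(f)$, where normality of the iterates $f^n$ fails, and the \emph{escaping set} $I(f)$, where $f^n\to\infty$. For $E_\lambda(z):=\lambda e^z$ with $0<\lambda<1/e$, both have Hausdorff dimension $2$ by a theorem of McMullen~\cite{McM87}. Finer information is carried by $J_{\rm r}(E_\lambda):=J(E_\lambda)\setminus I(E_\lambda)$ and by its subset $J_{\rm bd}(E_\lambda)$ of points with bounded orbit, which was studied by Karpi\'nska~\cite{Kar}. Urba\'nski and Zdunik~\cite{UZ03,UZ04} proved that
\begin{equation}\label{UZ}
\dim J_{\rm bd}(E_\lambda)=\dim J_{\rm r}(E_\lambda)<2,
\end{equation}
where $\dim$ is the Hausdorff dimension, and that the common value is the zero of a pressure function. A statement of the latter kind is called \emph{Bowen's formula}, after~\cite{Bow}. For other functions of one complex variable see~\cite{BKZ,BCW,Rem}.

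In $\R^d$ the role of the exponential function is played by the quasiregular maps of Zorich~\cite{Zor}; see~\cite[\S 6.5.4]{IM}. We write $x=(x',x_d)$ for points of $\R^d$, and $H_{\geq c}$, $H_{>c}$ and $H_{\leq c}$ for the half-spaces given by $x_d\geq c$, $x_d>c$ and $x_d\leq c$. Let $h$ be a bi-Lipschitz map of the cube $Q:=[-\rho,\rho]^{d-1}$ onto the closed upper half of the unit sphere. The \emph{Zorich map} $F$ is given by $F(x):=e^{x_d}h(x')$ in $Q\times\R$ and is continued to $\R^d$ by reflections. We consider
\[
f_a(x):=F(x)-\overline a,\qquad \overline a:=(0,\dots,0,a).
\]
There are $\alpha\in(0,1)$, $M\geq0$ and $m<M$ such that, in the operator norm, $|DF|\leq\alpha$ a.e.\ in $H_{\leq m}$ and $|(DF)^{-1}|\leq\alpha$ a.e.\ in $H_{\geq M}$. Bergweiler~\cite{Ber} (see also~\cite{Com}) showed that for
\begin{equation}\label{adm}
a\geq e^M-m
\end{equation}
the map $f_a$ has an attracting fixed point, and that the complement $J(f_a)$ of its basin is a union of curves and has dimension~$d$. Let $J_{\rm r}(f_a)$ be the set of points of $J(f_a)$ whose orbit does not tend to $\infty$, and let $J_{\rm bd}(f_a)$ be the set of those whose orbit is bounded. Bergweiler and Ding~\cite{BD} proved that, for large $a$,
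\[
d-1+\Big(\frac12-o(1)\Big)\frac{\log\log a}{\log a}\leq\dim J_{\rm bd}(f_a)\leq\dim J_{\rm r}(f_a)\leq d-1+\frac{\log\log a}{\log a}.
\]

We show that the two dimensions coincide and we determine their exact value. We call $h$ \emph{piecewise smooth} if there are a non-empty compact set $\Sigma\subset Q$ and a constant $C$ such that $h$ is $C^2$ on $Q\setminus\Sigma$, up to the boundary of $Q$, and
\begin{equation}\label{ps}
|D^2h(x)|\leq\frac{C}{\dist(x,\Sigma)},\quad
\mathcal H^{d-1}(\Sigma_\varepsilon)\leq C\varepsilon,\quad
\mathcal H^{d-2}(\Sigma_\varepsilon\cap\partial Q)\leq C\varepsilon
\end{equation}
for all $\varepsilon>0$. Here $\Sigma_\varepsilon$ is the $\varepsilon$-neighborhood of $\Sigma$ in $Q$ and $\mathcal H^s$ is the Hausdorff measure. The usual choices
\begin{equation}\label{examples}
h(x)=\frac{(x,\rho-\|x\|_\infty)}{|(x,\rho-\|x\|_\infty)|}
\quad\text{and}\quad
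h(x)=\Big(\frac{x}{|x|}\sin\frac{\pi\|x\|_\infty}{2\rho},\,\cos\frac{\pi\|x\|_\infty}{2\rho}\Big)
\end{equation}
are piecewise smooth for $d\geq3$, with $\Sigma$ the set where $|x_i|=|x_j|$ for some $i\neq j$.

\begin{theorem}\label{thm1}
Let $d\geq3$ and let $h$ be piecewise smooth. If $a$ is sufficiently large, then
\[
\dim J_{\rm bd}(f_a)=\dim J_{\rm r}(f_a)
=\inf\Bigg\{s\colon \sum_{n=1}^\infty\ \sum_{\substack{x\in Q\times\R\\ f_a^n(x)=y}}\frac{|Df_a^n(x)|^{d-s}}{|\det Df_a^n(x)|}<\infty\Bigg\}
\]
for almost every $y\in H_{>0}$. This number is the unique zero of the pressure function defined in~\eqref{pressure} below.
\end{theorem}

For a conformal map the terms of the series would be $|Df_a^n(x)|^{-s}$, as in the classical formula. In general they are values of Falconer's singular value function~\cite{Fal88}. For smooth compact repellers the zero of the corresponding pressure is an upper bound for the dimension~\cite{Fal94,FS,Zha}, but the dimension may be smaller~\cite{McM84}. Equality holds for almost all parameters in certain families~\cite{Fal88,FS}. For individual systems it has been proved, under separation and irreducibility assumptions, for affine maps of the plane by B\'ar\'any, Hochman and Rapaport~\cite{BHR}, for affine maps of $\R^d$ by Li, Pan and Zhang~\cite{LPZ}, and for nonlinear maps in dimension two by Li, Pan, Tong and Xu~\cite{LPTX}. These results do not apply to Zorich maps, which are nonlinear, have infinitely many inverse branches and may have a discontinuous derivative. Note that Theorem~\ref{thm1} has no irreducibility or genericity hypothesis, and that no large parameter is excluded.

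Bergweiler and Ding~\cite[Remark~2.2]{BD} asked whether the analogue of the inequality in~\eqref{UZ} holds for all $a$ satisfying~\eqref{adm}. We prove this under a condition on the Jacobian $J_h:=|\det(\partial_1h,\dots,\partial_{d-1}h,h)|$ alone.

\begin{theorem}\label{thm2}
Let $d\geq2$ and suppose that $J_h$ agrees almost everywhere with a H\"older continuous function. Then $\dim J_{\rm r}(f_a)<d$ for all $a$ satisfying~\eqref{adm}.
\end{theorem}

For example, the first map in~\eqref{examples} has the Lipschitz continuous Jacobian $\rho\,|(x,\rho-\|x\|_\infty)|^{-d}$. We leave open whether Theorem~\ref{thm2} holds for every bi-Lipschitz map $h$, and whether Theorem~\ref{thm1} holds in the whole range~\eqref{adm}.

The main difficulty is the lower bound in Theorem~\ref{thm1}. By means of the Fourier transform, Lemma~\ref{energy} reduces it to showing that the directions expanded most by the iterates do not concentrate near hyperplanes. That the distribution of these directions governs the dimension is an idea of Ledrappier~\cite{Led}, developed for self-affine measures in~\cite{BK,Rap}. Our energy estimate is in the spirit of the $L^2$ and Sobolev estimates in~\cite{Tsu,AGT}. We prove the non-concentration for a product of independent random matrices in Section~\ref{random} and transfer it to $f_a$ in Section~\ref{lower}. The transfer is possible because the dimension exceeds $d-1$ by much more than $1/\log a$, which is the phenomenon found in~\cite{BD}.

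\section{Preliminaries}\label{prelims}
We always assume~\eqref{adm}. Unless stated otherwise, $C$ and $c$ are positive constants which depend only on $F$ and may change from line to line, and $X\asymp Y$ means that $cY\leq X\leq CY$. The numbered constants $c_1,c_2,\dots$ are fixed and also depend only on~$F$.

Let $S$ be the set of $r\in\Z^{d-1}$ with even coordinate sum. For $r\in S$ put
\[
\iota_r:=\diag\big((-1)^{r_1},\dots,(-1)^{r_{d-1}},1\big)\quad\text{and}\quad\sigma_r(x):=\iota_rx+(2\rho r,0).
\]
Then $F\circ\sigma_r=F$. With $\psi(z):=h^{-1}(z/|z|)$ and
\[
\Lambda(y):=\big(\psi(y+\overline a),\log|y+\overline a|\big),
\]
the preimages of $y\in H_{>-a}$ under $f_a$ are the points $\sigma_r(\Lambda(y))$. Let
\[
T:=Q\times[M,\infty),\quad T^\circ:=\inte Q\times[M,\infty)\quad\text{and}\quad g_r:=\Lambda\circ\sigma_r .
\]
The map $g_r$ is injective and $\alpha$-Lipschitz on $T$; see~\cite[\S 2]{BD}. It maps $T$ into $T^\circ\cap H_{\geq M'}$, where $M':=\log(a+M)>M$. The sets $g_r(T^\circ)$ are pairwise disjoint.

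For a word $w=(r_1,\dots,r_n)\in S^n$ let $g_w:=g_{r_n}\circ\dots\circ g_{r_1}$, so that $f_a^n\circ g_w=\sigma_{r_1}$. The prefix of $w$ of length $k$ is denoted by $w|k$. Given $y\in T$, we put
\[
z^k:=\sigma_{r_k}(g_{w|k-1}(y))+\overline a,\quad x^k:=\psi(z^k)\quad\text{and}\quad\delta_w(y):=\prod_{k=1}^n\frac1{|z^k|}.
\]
Thus $g_{w|k}(y)=(x^k,\log|z^k|)$ and $|z^k|\geq a>1$. Comparison with an integral, as in~\cite[Lemma~3.2]{BD}, gives
\begin{equation}\label{lattice}
\sum_{r\in S}\delta_r(y)^{d-1+\gamma}\leq\frac{C}{\gamma(a+y_d)^\gamma}\quad\text{for }0<\gamma\leq1.
\end{equation}

Since $H_{\leq M}$ lies in the attracting basin, $X:=J(f_a)\cap T$ is a closed set contained in the interior of $T$, with $X=\bigcup_rg_r(X)$ and $J(f_a)=\bigcup_r\sigma_r(X)$. For every $x\in J_{\rm r}(f_a)\cap T$ there is an integer $R$ such that $x\in g_w(X\cap H_{\leq R})$ for infinitely many words~$w$. Hence $\dim J_{\rm r}(f_a)\leq s$ provided that
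\begin{equation}\label{BC}
\sum_{n=1}^\infty\sum_{w\in S^n}\mathcal H^s_\infty\big(g_w(X\cap H_{\leq R})\big)<\infty\quad\text{for all }R.
\end{equation}
Here $\mathcal H^s_\infty$ is the Hausdorff content.

For $R\geq2$ let $\Theta(R):=\prod_{k\geq0}(1+\alpha^kR)$. Then $\log\Theta(R)\leq C(\log R)^2$.

\begin{lemma}\label{lip}
There is a constant $c_1\geq2$ such that if $w\in S^n$ and if $x,\tilde x\in T$ are distinct points at distance at most $R$ from $y\in T$, then
\[
\frac1{\Theta(R)}\leq\frac{\delta_w(x)}{\delta_w(y)}\leq\Theta(R)
\quad\text{and}\quad
\frac1{c_1^n\Theta(R)}\leq\frac{|g_w(x)-g_w(\tilde x)|}{\delta_w(y)|x-\tilde x|}\leq c_1^n\Theta(R).
\]
\end{lemma}
\begin{proof}
Replacing $y$ by $x$ or $\tilde x$ moves $z^k$ by at most $\alpha^{k-1}R$, and so changes $|z^k|$ by a factor of at most $1+\alpha^{k-1}R$. It remains to note that
\[
\frac{|z-\tilde z|}{c_1\max\{|z|,|\tilde z|\}}\leq|\Lambda(z-\overline a)-\Lambda(\tilde z-\overline a)|\leq\frac{c_1|z-\tilde z|}{\min\{|z|,|\tilde z|\}}
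\]
for $z,\tilde z\in H_{>0}$, because $h$ is bi-Lipschitz.
\end{proof}

In the rest of this section $h$ is piecewise smooth. Let $A(x):=DF(x,0)$ for $x\in Q\setminus\Sigma$. This matrix has the columns $\partial_1h,\dots,\partial_{d-1}h,h$. For $x\in\Sigma$ we put $A(x):=I$. We may assume that $|A(x)^{\pm1}|\leq c_1$. By~\eqref{ps},
\begin{equation}\label{Alip}
|A(x)-A(\tilde x)|\leq C\frac{|x-\tilde x|}{\dist(x,\Sigma)}\quad\text{for }x\in Q\setminus\Sigma,\ \tilde x\in Q.
\end{equation}
The matrix
\begin{equation}\label{Bw}
B_w(y):=\delta_w(y)^{-1}\,\iota_{r_1}A(x^1)\cdots\iota_{r_n}A(x^n)
\end{equation}
equals $Dg_w(y)^{-1}$ if no $x^k$ lies in $\Sigma$, and hence for almost all $y$. For all $y\in T$ we have $B_{ww'}(y)=B_w(y)B_{w'}(g_w(y))$.

For $d-1<s\leq d$ we write $\gamma:=s-(d-1)$ and $t:=d-s=1-\gamma$. We define
\[
\varphi_w(y):=\frac{|B_w(y)|^t}{|\det B_w(y)|},\quad Z_n(y):=\sum_{w\in S^n}\varphi_w(y)\quad\text{and}\quad Z_n:=\sup_{y\in T}Z_n(y).
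\]
Since $\varphi_w\leq C^n\delta_w^s$, the numbers $Z_n$ are finite by~\eqref{lattice}. They are submultiplicative, so the \emph{pressure}
\begin{equation}\label{pressure}
P=P(s):=\lim_{n\to\infty}\frac1n\log Z_n
\end{equation}
exists and $Z_n\geq e^{nP}$. It is a convex function of $s$. For $a>c_1$ it is strictly decreasing, because $|B_w|\geq(a/c_1)^n$. We will only need the range
\begin{equation}\label{range}
\frac12\frac{\log\log a}{\log a}\leq\gamma\leq\frac{\log\log a}{\log a}.
\end{equation}
All statements about large $a$ refer to this range and are uniform in it.

We call $w\in S^n$, $n\geq1$, \emph{exceptional} at $y$ if
\[
\delta_w(y)\leq a^{-8n}\quad\text{or}\quad\dist(x^n,\Sigma)\leq(4c_1^3)^n\delta_w(y).
\]
Let $\nu(w,y)$ be the length of the longest prefix of $w$ that is exceptional at $y$, with $\nu(w,y):=0$ if there is none. We also put $T_N:=T\cap H_{\leq N^2}$.

\begin{lemma}\label{dist}
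There is a constant $c_2\geq1$ with the following property. Let $N$ be large, let $y,\tilde y\in T_N$ and $w\in S^n$, and let $l\geq\max\{\sqrt N,\nu(w,y)\}$ be an integer. Then $g_{w|k}(\tilde y)\notin\Sigma\times\R$ for $l<k\leq n$, and $B_w(y)B_w(\tilde y)^{-1}$ and its inverse have norm at most $c_2^l$.
\end{lemma}
\begin{proof}
We mark the quantities belonging to $\tilde y$ by a tilde. With $R:=2N^2$ we have $|y-\tilde y|\leq R$ and $R\Theta(R)\leq2^l$. For $l<k\leq n$, Lemma~\ref{lip} gives
\[
|x^k-\tilde x^k|\leq(2c_1)^k\delta_{w|k}(y)<(2c_1^2)^{-k}\dist(x^k,\Sigma).
\]
Thus $\tilde x^k\notin\Sigma$, and $|A(x^k)-A(\tilde x^k)|\leq C(2c_1^2)^{-k}$ by~\eqref{Alip}. Put $A_k:=\iota_{r_k}A(x^k)$ and $U_k:=A_1\cdots A_k$. Then
\[
U_k\tilde U_k^{-1}=\big(U_{k-1}A_k\tilde A_k^{-1}U_{k-1}^{-1}\big)\,U_{k-1}\tilde U_{k-1}^{-1}.
\]
For $k>l$ the matrix in parentheses and its inverse differ from $I$ by at most $C2^{-k}$. Hence $U_n\tilde U_n^{-1}$ and its inverse have norm at most $Cc_1^{2l}$. The scalar factors in~\eqref{Bw} differ by a factor of at most $\Theta(R)\leq2^l$.
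\end{proof}

\begin{lemma}\label{exc}
If $a$ is large, $y\in T$ and $1\leq k\leq n$, then
\[
c_2^{dk}\sum_{\substack{w\in S^n\\ \nu(w,y)=k}}\varphi_w(y)\leq e^{-k}(\log a)^2Z_{n-k}.
\]
\end{lemma}
\begin{proof}
It suffices to show that the sum of $\delta_w(y)^s$ over the exceptional words $w\in S^k$ is at most $(\log a)^2(C/\sqrt{\log a})^k$. By~\eqref{lattice} and~\eqref{range}, the words with $\delta_w(y)\leq a^{-8k}$ contribute at most
\[
a^{-4\gamma k}\sum_{w\in S^k}\delta_w(y)^{s-\gamma/2}\leq\Big(\frac{Ca^{-4\gamma}}{\gamma}\Big)^k\leq\Big(\frac C{\log a}\Big)^k.
\]
We divide the other exceptional words into at most $Ck\log a$ classes given by $\delta/2<\delta_w(y)\leq\delta$, where $\delta\leq a^{-k}$. Let $Y$ be the set of points of $T^\circ$ at distance at most $1$ from $y$. For the words of one class the sets $g_w(Y)$ are disjoint. By Lemma~\ref{lip} they have volume at least $C^{-k}\delta^d$ and lie in $\Sigma_{C^k\delta}\times[0,9k\log a]$. So by~\eqref{ps} the class has at most $C^k\delta^{1-d}\log a$ elements, and it contributes at most $C^k\delta^\gamma\log a$. Finally, $\delta^\gamma\leq(\log a)^{-k/2}$ by~\eqref{range}.
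\end{proof}

\section{Proof of the upper bounds}\label{upper}
\begin{lemma}\label{ub}
Let $h$ be piecewise smooth and let $a$ be large. If~\eqref{range} holds and $P(s)<0$, then $\dim J_{\rm r}(f_a)\leq s$.
\end{lemma}
\begin{proof}
Let $y:=(0,M)$, let $N$ be large and let $w\in S^N$. Put $B:=B_w(y)$ and $l:=\max\{\lceil\sqrt N\rceil,\nu(w,y)\}$. By Lemma~\ref{dist}, the map $B\circ g_w$ is $c_2^l$-Lipschitz on the convex set $T_N$. Thus $g_w(T_N)$ lies in the image under $B^{-1}$ of a ball of radius $R:=2N^2c_2^l$. This ellipsoid can be covered by $C|B|^d/|\det B|$ balls of radius $R/|B|$. Hence $\mathcal H^s_\infty(g_w(T_N))\leq CR^d\varphi_w(y)$, and Lemma~\ref{exc} yields
\[
\sum_{w\in S^N}\mathcal H^s_\infty(g_w(T_N))\leq CN^{2d}\Big(c_2^{d\sqrt N}Z_N+(\log a)^2\sum_{k=1}^Ne^{-k}Z_{N-k}\Big).
\]
Since $P<0$, the right hand side decays exponentially in $N$. So~\eqref{BC} holds.
\end{proof}

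\begin{proof}[Proof of Theorem~\ref{thm2}]
Using the H\"older continuous version of $J_h$, we put
\[
\mathcal J_w(y):=\frac{\delta_w(y)^d}{J_h(x^1)\cdots J_h(x^n)}\quad\text{and}\quad u_n(y):=\sum_{w\in S^n}\mathcal J_w(y).
\]
Then $\mathcal J_w=|\det Dg_w|$ a.e. By Lemma~\ref{lip} and since the $g_r$ are $\alpha$-Lipschitz, there are constants $C_R$ independent of $w$ such that
\begin{equation}\label{bd}
\mathcal J_w(x)\leq C_R\,\mathcal J_w(y)\quad\text{for }|x-y|\leq R.
\end{equation}
By~\eqref{lattice} we have $u_1(y)\leq C/(a+y_d)$, and the letters $r$ with $g_r(y)\in H_{>R}$ contribute at most $Ce^{-R/2}$ to $u_1(y)$. So there is a set $T':=T\cap H_{\leq R_0}$ such that $u_1\leq\frac12$ outside $T'$ and such that, for every $y\in T$, the letters with $g_r(y)\notin T'$ contribute at most $\frac12$. Let $v_n(y)$ be the sum of the $\mathcal J_w(y)$ with $w\in S^n$ and $g_w(y)\in T'$. Splitting off the last and the first letter, respectively, we obtain
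\begin{equation}\label{rec}
u_{n+1}\leq Cv_n+\tfrac12u_n\quad\text{and}\quad\sup_Tu_{n+1}\leq C\sup_{T'}u_n+\tfrac12\sup_Tu_n .
\end{equation}

The set $O:=\inte Q\times(M,M')$ does not meet any $g_r(T)$. Therefore the sets $g_w(O)$, for words $w$ of all lengths, are pairwise disjoint, and $\sum_n\int_Ov_n$ is at most the volume of $T'$. By the first inequality in~\eqref{rec}, $\int_Ou_n\to0$. By~\eqref{bd}, $u_n\to0$ uniformly on $T'$, and by the second inequality in~\eqref{rec} uniformly on~$T$.

Fix $k$ with $u_k\leq\frac14$. If $t>0$ is small, then H\"older's inequality and~\eqref{lattice} give
\[
\sum_{w\in S^k}\mathcal J_w\Big(\frac{c_1^k}{\delta_w}\Big)^t\leq c_1^{kt}u_k^{1-2t}\Big(\sum_{w\in S^k}\mathcal J_w\delta_w^{-1/2}\Big)^{2t}\leq\frac12\quad\text{on }T.
\]
The terms on the left are multiplicative under concatenation of words. So the corresponding sums over $S^n$ decay exponentially in $n$.

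Now fix $R$ and $y\in T$, and let the constants depend on them and on $a$. The compact set $X\cap H_{\leq R}$ has a bounded open neighborhood $Y\subset T$. By Lemma~\ref{lip}, for $w\in S^n$ the open set $g_w(Y)$ contains the ball of radius $\varrho:=c\,c_1^{-n}\delta_w(y)$ around every point of $g_w(X\cap H_{\leq R})$. By~\eqref{bd} its volume is at most $C\mathcal J_w(y)$. A maximal $\varrho$-separated subset of $g_w(X\cap H_{\leq R})$ thus has at most $C\mathcal J_w(y)\varrho^{-d}$ points. Hence
\[
\mathcal H^{d-t}_\infty\big(g_w(X\cap H_{\leq R})\big)\leq C\mathcal J_w(y)\Big(\frac{c_1^n}{\delta_w(y)}\Big)^t,
\]
and~\eqref{BC} holds with $s=d-t$.
\end{proof}

\section{Products of random matrices}\label{random}
From now on $d\geq3$ and $h$ is piecewise smooth. For large $a$ the factors in~\eqref{Bw} resemble independent random matrices, with $x^k$ usually close to $\partial Q$. Here we study this random model. The parameter $a$ does not occur, we assume that $0<\gamma\leq\frac14$, and all constants are independent of~$\gamma$.

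Let $\Gamma:=\{\iota_r\colon r\in S\}$ and $\Omega:=\Gamma\times Q$. We put
\[
L(\iota,x):=\frac{\iota A(x)}{|\det A(x)|^{1/d}}\quad\text{and}\quad L_\omega:=L(\omega_1)\cdots L(\omega_n)\ \text{ for }\omega\in\Omega^n.
\]
Let $\Omega_0$ be the manifold of all $(\iota,x)$ such that $x\notin\Sigma$ and $x$ lies in the relative interior of a face of $Q$. Let $G$ be the closed subgroup of $GL_d(\R)$ generated by $L(\Omega_0)$, and let $\mathfrak g\subset\mathfrak{sl}_d(\R)$ be its Lie algebra. Note that $\Gamma\subset G$.

\begin{lemma}\label{group}
Either $G\supset SL_d(\R)$, or $SO(q)\subset G\subset O(q)$ for a positive definite quadratic form~$q$.
\end{lemma}
\begin{proof}
Let $e_j$ be the standard basis vectors and $E_{jk}$ the elementary matrices. Fix $j<d$ and choose $(I,x)\in\Omega_0$ with $x$ on a face parallel to $e_j$. The trace-free part of $Y:=A(x)^{-1}\partial_jA(x)$ lies in $\mathfrak g$. Since $Ye_d=A^{-1}\partial_jh=e_j$, we have $Y_{jd}=1$. Since the last row of $A^{-1}$ is the transpose of $h$, we have $Y_{dj}=h\cdot\partial_j^2h=-q_j$, where $q_j:=|\partial_jh(x)|^2>0$. We claim that
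\[
X_j:=E_{jd}-q_jE_{dj}\in\mathfrak g.
\]
The average $Y'$ of $\iota_{jj}\,\iota Y\iota$ over $\iota\in\Gamma$ lies in $\mathfrak g$. It arises from $Y$ by keeping the entries $Y_{kl}$ for which $\iota_{kk}\iota_{ll}=\iota_{jj}$ for all $\iota\in\Gamma$. If $d\geq5$, then $Y'=X_j$.

If $d=3$, then $Y'$ also has the entries $Y_{k3}$ and $Y_{3k}$, where $k=3-j$. For $(I,x)\in\Omega_0$, the matrix $A(x)\diag(-1,-1,1)A(x)^{-1}\in G$ is the half-turn about $h(x)$. As $G$ is closed, it contains the half-turn about $e_k$. The average of $Y'$ and its conjugate under this half-turn is $X_j$.

If $d=4$, then $Y'=X_j+Y_{kl}E_{kl}+Y_{lk}E_{lk}$, where $\{j,k,l\}=\{1,2,3\}$. Let $G_1$ be the closed subgroup of those elements of $G$ which act on the hyperplane $\{x_4=1\}\cong\R^3$ as proper Euclidean motions. It contains $\Gamma$. For $(I,x)\in\Omega_0$ with $x_1=\rho$, the vectors $\partial_2h$ and $\partial_3h$ span the orthogonal complement of $h(x)$ in $\R^3\times\{0\}$. So $A(x)\diag(1,-1,-1,1)A(x)^{-1}$ lies in $G_1$, and its linear part is the half-turn about $h(x)$. Products of two such half-turns fill an open subset of $SO(3)$. Hence the linear parts of the elements of $G_1$ exhaust $SO(3)$. Consequently $G_1$ contains either all translations or only the trivial one. In the second case $G_1$ is isomorphic to $SO(3)$, hence compact, and has a fixed point. This is the origin, the only fixed point of $\Gamma$. In both cases $G$ contains all rotations of $\R^3\times\{0\}$ that fix $e_4$. Averaging $Y'$ and its conjugate under the quarter turn about $e_j$ gives $X_j$ plus a multiple of $E_{kl}-E_{lk}\in\mathfrak g$. This proves the claim.

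The $X_j$ generate $\mathfrak{so}(q)$, where $q(x):=\sum_{j<d}q_jx_j^2+x_d^2$. As $\mathfrak{sl}_d(\R)/\mathfrak{so}(q)$ is an irreducible $\mathfrak{so}(q)$-module, $\mathfrak g=\mathfrak{sl}_d(\R)$ or $\mathfrak g=\mathfrak{so}(q)$. In the latter case the elements of $G$ normalize $SO(q)$ and have determinant $\pm1$, so they preserve~$q$.
\end{proof}

We call the second alternative the \emph{compact case}. In this case we replace all $L(\omega)$ by their conjugates under a fixed matrix, so that $SO(d)\subset G\subset O(d)$. Then there is $(\iota,x)$ with $x\in Q\setminus\Sigma$ and $L(\iota,x)\notin O(d)$. Otherwise $F$ would, in suitable linear coordinates, be a M\"obius transformation on $Q\times\R$ by Liouville's theorem~\cite[Chapter~5]{IM}. This is impossible, since $F$ has the limits $0$ and $\infty$ as $x_d\to\mp\infty$. We put
\[
\eta:=\gamma\ \text{ in the compact case},\qquad\eta:=1\ \text{ otherwise}.
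\]
In what follows, $u$ and $v$ denote row vectors.

\begin{lemma}\label{subm}
There are $k_0\geq1$ and $\omega^*\in\Omega_0^{k_0}$ such that, for every unit vector $u$, the map $\omega\mapsto uL_\omega/|uL_\omega|$ from $\Omega_0^{k_0}$ to the unit sphere is a submersion at $\omega^*$. In the non-compact case the map $\omega\mapsto L_\omega\in G$ is also a submersion at $\omega^*$.
\end{lemma}
\begin{proof}
For $\omega\in\Omega_0^n$ let $\mathfrak h_\omega\subset\mathfrak g$ be the image of the derivative of $\omega\mapsto L_\omega$, multiplied on the right by $L_\omega^{-1}$. Then $\mathfrak h_{\omega\omega'}=\mathfrak h_\omega+L_\omega\mathfrak h_{\omega'}L_\omega^{-1}$. Choose $\omega^*$, of any length, such that $\mathfrak h:=\mathfrak h_{\omega^*}$ has maximal dimension. We have $\mathfrak h\neq0$, since the matrix $Y$ above is not scalar. By maximality, $L_{\omega^*}\mathfrak h_\omega L_{\omega^*}^{-1}\subset\mathfrak h$ for all $\omega$. Taking $\omega=\omega^*$ we see that $L_{\omega^*}$ normalizes $\mathfrak h$, and so $\mathfrak h_\omega\subset\mathfrak h$ for all $\omega$. Applied to $\omega\omega^*$, this shows that every $L_\omega$ normalizes $\mathfrak h$. Thus $\mathfrak h$ is a non-zero ideal of $\mathfrak g$. So $\mathfrak h=\mathfrak g$, unless $\mathfrak g=\mathfrak{so}(4)$ and $\mathfrak h$ is one of its two factors $\mathfrak{su}(2)$. In all cases the corresponding group is transitive on the sphere.
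\end{proof}

For $b>0$ consider the measure
\begin{equation}\label{mu}
(4\rho)^{1-d}\,b^\gamma|z|^{-s}\,|\det A(\psi(z))|^{-s/d}\,dz'
\end{equation}
on the hyperplane of all $z=(z',b)$. Its image under $\psi$ does not depend on~$b$, and has a density comparable to $\dist(x,\partial Q)^{\gamma-1}$. We place a copy of this image on each $\{\iota\}\times Q$ and write the resulting measure as $\beta\mu$, where $\mu$ is a probability measure on $\Omega$. Then
\begin{equation}\label{density}
\beta\asymp\frac1\gamma\quad\text{and}\quad d\mu\asymp\gamma\dist(x,\partial Q)^{\gamma-1}dx.
\end{equation}
So a fixed non-empty open set has measure at least $c\gamma$, and a fixed neighborhood of a point of $\Omega_0$ has measure at least $c$. Moreover,
\begin{equation}\label{moment}
\int|L|^{d+2}d\mu\leq1+C\eta.
\end{equation}
This needs a proof only in the compact case. Let $\bar x\in\partial Q$ be a point closest to $x$. For almost all $x$ we have $|L(\iota,\bar x)|=1$, and so by~\eqref{Alip}
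\[
|L(\iota,x)|^{d+2}-1\leq C\min\Big\{1,\frac{|x-\bar x|}{\dist(\bar x,\Sigma)}\Big\}\leq C\Big(\frac{|x-\bar x|}{\dist(\bar x,\Sigma)}\Big)^{1/2}.
\]
By~\eqref{ps}, $\dist(\cdot,\Sigma)^{-1/2}$ is integrable over $\partial Q$. Thus~\eqref{moment} follows from~\eqref{density}.

Let $V=V_1\times\dots\times V_{k_0}$ be a neighborhood of $\omega^*$ in $\Omega^{k_0}$, where each $V_i$ is a small cube in one copy of $Q$ with one face in $\partial Q$. If the cubes are small enough, then the maps in Lemma~\ref{subm} remain submersions in the tangential coordinates, uniformly in $u$ and in the normal coordinates. By~\eqref{density} and Fubini's theorem we obtain:
\begin{itemize}
\item[$(*)$] $\mu^{k_0}(V)\geq c$, and for every unit vector $u$ the image of $\mu^{k_0}|_V$ under $\omega\mapsto uL_\omega/|uL_\omega|$ has density at most $C$ on the sphere.
\end{itemize}

We write $L_{(n)}$ for $L_\omega$ when $\omega$ has the law $\mu^n$, and $\E$ for the expectation. Results like the next one are known for a fixed law; see Guivarc'h and Le Page~\cite{GL}. We need uniformity in~$\gamma$.

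\begin{lemma}\label{gap}
There are $\kappa\in[1,C]$ and a function $\Phi$, positively homogeneous of degree $t$, such that
\begin{equation}\label{Phi}
\Phi(u)\asymp|u|^t,\qquad|\Phi(u)-\Phi(v)|\leq C|u-v|^t
\end{equation}
and $\E\,\Phi(uL_{(1)})=\kappa\Phi(u)$. Moreover,
\begin{equation}\label{wedge}
\E|L_{(n)}|^t\leq C\kappa^n\quad\text{and}\quad\E|{\wedge^2}L_{(n)}|^{t/2}\leq C\kappa^ne^{-c\eta n}.
\end{equation}
\end{lemma}
\begin{proof}
By $(*)$ we have $\E|uL_{(k_0)}B|^t\geq c|u|^t|B|^t$ for every matrix $B$. With $b_n:=\E|L_{(n)}|^t$ this gives $\E|uL_{(n)}|^t\asymp b_n|u|^t$, and hence $cb_nb_k\leq b_{n+k}\leq b_nb_k$. So $b_n\asymp\kappa^n$ for some $\kappa\in[1,C]$. The functions $u\mapsto\kappa^{-n}\E|uL_{(n)}|^t$ satisfy~\eqref{Phi}. For $\Phi$ we take the limit of a subsequence of their Ces\`aro means.

It remains to prove the second inequality in~\eqref{wedge}. We first show that for any homogeneous function $\Phi$ satisfying~\eqref{Phi} and any linearly independent $u$ and $v$ there is $\omega$ with
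\begin{equation}\label{neq}
\Phi(uL_\omega)\neq\Phi(vL_\omega).
\end{equation}
Here all entries of $\omega$ are to lie in $\Omega_0$, except that in the compact case one entry may be any point of $\Gamma\times(Q\setminus\Sigma)$.

In the non-compact case choose $B\in SL_d(\R)$ near $I$ with $uB=(1+\varepsilon)u$ and $vB=v$, where $\varepsilon>0$. By Lemma~\ref{subm}, $BL_{\omega^*}$ is of the form $L_\omega$. Either this $\omega$ or $\omega^*$ satisfies~\eqref{neq}. In the compact case the products of elements of $L(\Omega_0)$ are dense in $G$, since a closed subsemigroup of a compact group is a group. Let $B=L(\iota,x)\notin O(d)$ with $x\notin\Sigma$. If~\eqref{neq} never holds, then $\Phi(uRBR')=\Phi(vRBR')$ for all $R,R'\in SO(d)$. Integration over $R'$ gives $|uRB|=|vRB|$. So $u^Tu-v^Tv$ is orthogonal to all matrices $RBB^TR^T$. These span the symmetric matrices, as $BB^T$ is positive definite and not scalar. Thus $u=\pm v$, a contradiction.

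The triples $(\Phi,u,v)$, with $\Phi$ homogeneous of some degree $t\in[\frac34,1]$ and subject to~\eqref{Phi}, $|u|,|v|\leq C$ and $|u\wedge v|\geq c$, form a compact set. So finitely many $\omega$ suffice in~\eqref{neq}, and for each triple the two sides differ by at least $c$ on a fixed neighborhood of one of them. These neighborhoods have probability at least $c\eta$. Let $n_0$ be the largest of their lengths. If in addition $\Phi(u)=\Phi(v)=1$, then the identity $2\sqrt{xy}=x+y-(\sqrt x-\sqrt y)^2$ shows, for our function $\Phi$, that
\begin{equation}\label{CS}
\E\sqrt{\Phi(uL_{(n)})\Phi(vL_{(n)})}\leq(1-c\eta)\kappa^n
\end{equation}
for some $n\leq n_0$. By the Cauchy--Schwarz inequality this persists for $n=n_0$.

For a decomposable bivector $\zeta\neq0$ let $\Psi(\zeta)$ be the minimum of $\sqrt{\Phi(u)\Phi(v)}$ over all $u,v$ with $u\wedge v=\zeta$. Then $\Psi$ is homogeneous and $\Psi(\zeta)\asymp|\zeta|^{t/2}$. If $\Psi(\zeta)=1$, then we may apply~\eqref{CS} to a minimizing pair with $\Phi(u)=\Phi(v)=1$. Hence
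\[
\E\,\Psi(uL_{(n_0)}\wedge vL_{(n_0)})\leq(1-c\eta)\kappa^{n_0}\Psi(u\wedge v)
\]
for all independent $u$ and $v$. We iterate this and sum over pairs of basis vectors.
\end{proof}

For an invertible matrix $B$ and a unit vector $u$ we put
\[
W(B,u):=\frac1{|uB|^t}\min\Big\{|B|,\frac{|{\wedge^2}B|}{|uB|}\Big\}^{2t}.
\]
If $k_0$ divides $n$, then we cut $\omega\in\Omega^n$ into blocks of length $k_0$. We denote by $\chi(\omega)$ the number of blocks preceding the first block that lies in $V$, with $\chi(\omega):=n/k_0$ if no block lies in~$V$.

\begin{lemma}\label{model}
There is a constant $c_3$ such that, for all unit vectors $u$ and all multiples $n$ of $k_0$,
\[
\E\big(e^{-c_3\chi}\,W(L_{(n)},u)\big)\leq C\kappa^ne^{-c\gamma\eta n}.
\]
\end{lemma}
\begin{proof}
Let $\Delta:=|{\wedge^2}B|/|B|^2$. In suitable orthonormal coordinates we have $|vB|\geq|B|\Delta\varrho$, where $\varrho^2=(v_1/\Delta)^2+v_2^2$. Therefore
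\[
W(B,v)\leq|B|^t\Delta^{-t}\min\{\varrho^{-1},\varrho^{-2}\}.
\]
The mean of the right hand side over the unit sphere is at most its mean over the unit ball. We substitute $v_1=\Delta x$ and note that $\min\{\varrho^{-1},\varrho^{-2}\}$ is integrable over the strip $|v_2|\leq1$ in the $(x,v_2)$-plane. This gives
\begin{equation}\label{sphere}
\int_{|v|=1}W(B,v)\,dv\leq C|B|^t\Delta^\gamma=C\big(|B|^t\big)^{1-2\gamma/t}\big(|{\wedge^2}B|^{t/2}\big)^{2\gamma/t}.
\end{equation}
On the event $\chi=i<n/k_0$ write $L_{(n)}=B'B$, where $B'$ is the product belonging to the first $i+1$ blocks. Then $W(L_{(n)},u)\leq C^{i+1}W(B,v)$ with $v:=uB'/|uB'|$. The matrix $B$ is independent of these blocks, and by $(*)$ the law of $v$, restricted to the event, has bounded density. By~\eqref{sphere}, \eqref{wedge} and H\"older's inequality, the event contributes at most $e^{-c_3i}C^{i+1}\kappa^ne^{-c\gamma\eta n}$. The event $\chi=n/k_0$ contributes at most $e^{-c_3n/k_0}C^n$. The lemma follows if $c_3$ is large.
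\end{proof}

\section{Proof of the lower bound in Theorem~\ref{thm1}}\label{lower}
We begin with a lower bound for the dimension of non-conformal limit sets.

\begin{lemma}\label{energy}
Let $0<s<d$ and let $K\subset\R^d$ be a compact set of positive volume. Let $S_1,\dots,S_k\colon K\to K$ be injective contractions with pairwise disjoint images. Suppose that for every point of $K$ there are invertible matrices $B_1,\dots,B_k$ and a probability vector $(p_1,\dots,p_k)$ such that
\[
|S_i(x)-S_i(\tilde x)|\geq|B_i^{-1}(x-\tilde x)|
\]
for all $x,\tilde x\in K$ near this point, and
\begin{equation}\label{crit}
\sum_{i=1}^kp_i^2\frac{|\det B_i|}{|uB_i|^{d-s}}\leq4^{-d}\quad\text{for all unit vectors }u.
\end{equation}
Then the limit set of the $S_i$ has dimension at least $s$.
\end{lemma}
\begin{proof}
For finite measures on $K$ let $I(\mathfrak m,\mathfrak n):=\iint|x-y|^{-s}d\mathfrak m(x)d\mathfrak n(y)$ and $I(\mathfrak m):=I(\mathfrak m,\mathfrak m)$. The kernel is positive definite, so $2I(\mathfrak m,\mathfrak n)\leq I(\mathfrak m)+I(\mathfrak n)$. The Fourier representation of the energy~\cite[Lemma~12.12]{Mat} and a change of variables give
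\begin{equation}\label{fourier}
I\big((B^{-1})_*\mathfrak m\big)=c(s,d)\,|\det B|\int_{\R^d}\frac{|\widehat{\mathfrak m}(u)|^2}{|uB|^{d-s}}\,du.
\end{equation}
Partition $K$ by a grid of half-open cubes $q$, so fine that on each $q\cap K$ the hypothesis holds with fixed $B_{q,i}$ and $p_{q,i}$. For a probability measure $\mathfrak m$ on $K$ define the probability measure
\[
\mathcal T\mathfrak m:=\sum_{q,i}\mathfrak m_{q,i},\qquad\mathfrak m_{q,i}:=p_{q,i}(S_i)_*(\mathfrak m|_q).
\]
By~\eqref{crit} and~\eqref{fourier}, $\sum_iI(\mathfrak m_{q,i})\leq4^{-d}I(\mathfrak m|_q)$. There is $\delta>0$ such that $S_i(q\cap K)$ and $S_j(q'\cap K)$ have distance at least $\delta$, unless $i=j$ and the closures of $q$ and $q'$ meet. Hence
\[
I(\mathcal T\mathfrak m)\leq\delta^{-s}+3^d\sum_{q,i}I(\mathfrak m_{q,i})\leq\delta^{-s}+\big(\tfrac34\big)^dI(\mathfrak m).
\]
If $\mathfrak m$ is the normalized Lebesgue measure on $K$, then the energies $I(\mathcal T^n\mathfrak m)$ are therefore bounded. A weak limit point of the measures $\mathcal T^n\mathfrak m$ has finite energy and is supported on the limit set. The conclusion follows from~\cite[Theorem~8.7]{Mat}.
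\end{proof}

Next we transfer the results of Section~\ref{random} to $f_a$. Given $y\in T$ and $w\in S^n$, let $\omega_w\in\Omega^n$ have the entries $(\iota_{r_k},x^k)$. Suppressing $y$ in the notation, we put
\[
L_w:=L_{\omega_w},\quad\chi(w):=\chi(\omega_w)\quad\text{and}\quad p_w:=|\det B_w(y)|^{-s/d}.
\]
The weights $p_w$ are multiplicative under concatenation, and $\varphi_w(y)\asymp p_w|L_w|^t$.

\begin{lemma}\label{block}
As $a\to\infty$, we have
\begin{equation}\label{eP}
e^{P}=\big(1+O(a^{-1/4})\big)\beta\kappa a^{-\gamma}\asymp\frac{a^{-\gamma}}\gamma .
\end{equation}
Moreover, there are constants $c_4,c_5>0$ with the following property. Given $\varepsilon_0>0$, for all large $a$ there is a multiple $n$ of $k_0$ such that
\begin{align}
\sum_{w\in S^n}e^{c_4\chi(w)}p_w|L_w|^t&\leq e^{c_4c_5}e^{nP},\label{blockA}\\
\sum_{w\in S^n}e^{-c_3\chi(w)}p_wW(L_w,u)&\leq\varepsilon_0e^{nP}\label{blockB}
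\end{align}
for all $y\in T$ and all unit vectors $u$.
\end{lemma}
\begin{proof}
We first consider single letters. Let $y\in T$ and $b:=a+y_d$. For $r\in S$ put $z_r:=\sigma_r(y)+\overline a=(z_r',b)$ and $\tilde p_r:=b^\gamma p_r/\beta$. Note that $p_r=|z_r|^{-s}|\det A(\psi(z_r))|^{-s/d}$. If $r$ runs through the letters with a given $\iota_r$, then $z_r'$ runs through a translate of $4\rho\Z^{d-1}$. So the sets
\[
\Omega(r):=\{\iota_r\}\times\psi\big(z_r+[-2\rho,2\rho)^{d-1}\times\{0\}\big)
\]
partition $\Gamma\times\inte Q$. They have diameter at most $C/|z_r|$, their points satisfy $\dist(x,\partial Q)\asymp b/|z_r|$, and $\tilde p_r\asymp\mu(\Omega(r))$ by~\eqref{mu}.

Let $\Sigma^*$ be the union of $\Sigma$ and the boundaries of the cubes $V_i$. Call $r$ \emph{regular} if $\dist(\psi(z_r),\Sigma^*)\geq\sqrt b/|z_r|$. Then $\Omega(r)$ is contained in or disjoint from each $V_i$, and~\eqref{Alip} and~\eqref{mu} give
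\begin{equation}\label{cell}
|L-L_r|\leq Ca^{-1/2}\ \text{ on }\Omega(r),\qquad\tilde p_r=\big(1+O(a^{-1/2})\big)\mu(\Omega(r)).
\end{equation}
If $r$ is not regular, then $\dist(x,\Sigma^*)\leq Ca^{-1/2}\dist(x,\partial Q)$ on $\Omega(r)$. Using~\eqref{ps} and~\eqref{density} in the layers where $\dist(x,\partial Q)\asymp2^{-i}$, we find that
\begin{equation}\label{irreg}
\sum_{r\text{ not regular}}\tilde p_r\leq C\sum_{i\geq0}\gamma\,2^{-i(\gamma-1)}a^{-1/2}2^{-i}\leq Ca^{-1/2}.
\end{equation}
Together with Lemma~\ref{gap} this yields
\begin{equation}\label{onestep}
\sum_{r\in S}\tilde p_r\Phi(uL_r)=\big(1+O(a^{-1/4})\big)\kappa\Phi(u)\quad\text{and}\quad\sum_{\omega_r\in V_i}\tilde p_r\geq c,
\end{equation}
uniformly in $y$ and $u$.

For $w\in S^n$ let $\tilde p_w$ be the product of the $\tilde p_{r_k}$, and let $\Omega(w)\subset\Omega^n$ be the product of the $\Omega(r_k)$, each formed at the point $g_{w|k-1}(y)$. The sets $\Omega(w)$ are pairwise disjoint, and $p_w\leq(\beta a^{-\gamma})^n\tilde p_w$. So iteration of~\eqref{onestep} gives the upper bound in~\eqref{eP}. For the lower bound we start with $y_d\leq\sqrt a$ and use only letters for which $g_r(y)\in H_{\leq\sqrt a}$. Then $b^{-\gamma}\geq(1-a^{-1/2})a^{-\gamma}$. By~\eqref{density} and~\eqref{range}, the sum of $\tilde p_r$ over the omitted letters is at most $C(ae^{-\sqrt a})^\gamma\leq Ca^{-1/2}$. So~\eqref{onestep} remains valid, and~\eqref{eP} follows.

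Let $n:=k_0\lceil\tau/(\gamma\eta)\rceil$, with a constant $\tau$ to be chosen. By~\eqref{range} and~\eqref{eP},
\begin{equation}\label{nsize}
n\leq(\log a)^2,\quad\eta n=o(\log a)\quad\text{and}\quad p_w\leq2e^{nP}\kappa^{-n}\tilde p_w\ \text{ for }w\in S^n
\end{equation}
as $a\to\infty$. By~\eqref{onestep}, the sum of $\tilde p_w\Phi(uL_w)$ over the words $w\in S^{k_0}$ with $\omega_w\notin V$ is at most $(1-c)\kappa^{k_0}\Phi(u)$. Hence the sum over the words $w\in S^n$ with $\chi(w)\geq i$ is at most $2(1-c)^i\kappa^n\Phi(u)$. Summing over basis vectors $u$ we obtain~\eqref{blockA}, with $c_4$ and $c_5$ independent of~$\tau$.

To prove~\eqref{blockB}, let $\Xi_w$ be the product of the norms of the $n$ factors of $L_w$. Since $|\det L_w|=1$, we have $|L_w^{-1}|\leq\Xi_w^{d-1}$ and $W(L_w,u)\leq\Xi_w^{d+1}$. By~\eqref{moment}, \eqref{cell} and~\eqref{irreg}, $\sum_r\tilde p_r|L_r|^{d+2}\leq1+C\eta$. So the sum of $\tilde p_wW(L_w,u)$ over the words which contain a non-regular letter or satisfy $\Xi_w>a^{1/(4d)}$ is at most
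\[
\big(Cna^{-1/2}+a^{-1/(4d)}\big)e^{C\eta n}.
\]
This tends to $0$ by~\eqref{nsize}. If $w$ is any other word and $\omega\in\Omega(w)$, then $\chi(\omega)=\chi(w)$, and~\eqref{cell} gives
\[
|L_w^{-1}L_\omega-I|\leq\Xi_w^d\big((1+Ca^{-1/2})^n-1\big)\leq Cna^{-1/4}.
\]
Thus $W(L_w,u)\leq2W(L_\omega,u)$ for large $a$. Also $\tilde p_w\leq2\mu^n(\Omega(w))$. By Lemma~\ref{model} and~\eqref{nsize}, the left hand side of~\eqref{blockB} is at most $(Ce^{-c\tau}+o(1))e^{nP}$. We choose first $\tau$ and then $a$ large.
\end{proof}

The next lemma is the non-concentration mentioned in the introduction.

\begin{lemma}\label{typical}
Let $a$ be large. For every $\varepsilon>0$ there are $\varepsilon'\in(0,\varepsilon]$ and infinitely many $N$ with the following property. For each $y\in T$ there is a set $\mathcal G(y)\subset S^N$ such that
\[
\sum_{w\in S^N\setminus\mathcal G(y)}\varphi_w(y)\leq e^{N(P-\varepsilon')}
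\quad\text{and}\quad
\sum_{w\in\mathcal G(y)}\varphi_w(y)\frac{|B_w(y)|^t}{|uB_w(y)|^t}\leq e^{N(P+\varepsilon)}
\]
for all unit vectors $u$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{block} with $\varepsilon_0:=\frac12e^{-c_3c_5}$. From now on $a$, $s$ and $n$ are fixed, and $N=\ell n\to\infty$. Note that $Z_k\leq e^{kP+o(N)}$ uniformly for $k\leq N$. Write $w\in S^N$ as $w=w_1\cdots w_\ell$ with $w_i\in S^n$. All quantities attached to $w_i$ are formed at the point $g_{w_1\cdots w_{i-1}}(y)$. Put $\chi_i:=\chi(w_1)+\dots+\chi(w_i)$ and
\[
\mathcal G(y):=\Big\{w\in S^N\colon\chi_i\leq c_5i+\frac{\varepsilon N}{2c_3}\ \text{ for }1\leq i\leq\ell\Big\}.
\]
By~\eqref{blockA} and Chebyshev's inequality,
\[
\sum_{w\notin\mathcal G(y)}\varphi_w(y)\leq C\exp\Big(-\frac{c_4\varepsilon N}{2c_3}\Big)\sum_{i=1}^\ell e^{inP}Z_{N-in}.
\]
This gives the first estimate.

Put $Y(B,u):=|B|^{2t}/|uB|^t$. We claim that, with $v:=uB/|uB|$,
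\begin{equation}\label{LY}
Y(BB',u)\leq2Y(B,u)|B'|^t+2W(B,u)Y(B',v).
\end{equation}
Let $\Pi:=I-v^Tv$ be the orthogonal projection onto the kernel of $v$. If $x$ is a unit vector in this kernel, then $uBx=0$ and $uBv^T=|uB|$. So $|{\wedge^2}B|\geq|Bv^T\wedge Bx|\geq|uB|\,|Bx|$. It follows that $|B\Pi|^{2t}\leq W(B,u)|uB|^t$. Now~\eqref{LY} follows from
\[
|BB'|\leq|B|\,|vB'|+|B\Pi|\,|B'|\quad\text{and}\quad|uBB'|=|uB|\,|vB'|.
\]

Let $u_0:=u$ and $u_i:=u_{i-1}L_{w_i}/|u_{i-1}L_{w_i}|$. Iterating~\eqref{LY} and using $Y(L_{w_{i+1}},u_i)\leq C^n$, we obtain
\[
Y(L_w,u)\leq C^n\sum_{i=0}^{\ell-1}\Big(\prod_{j=1}^i2W(L_{w_j},u_{j-1})\Big)\,|L_{w_{i+2}}\cdots L_{w_\ell}|^t .
\]
For $w\in\mathcal G(y)$ we may multiply the $i$-th term by $e^{c_3(c_5i-\chi_i)+\varepsilon N/2}\geq1$. We then multiply by $p_w$ and sum over all $w_\ell,w_{\ell-1},\dots,w_1$, in this order. By~\eqref{blockB} and the choice of $\varepsilon_0$,
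\[
\sum_{w\in\mathcal G(y)}p_wY(L_w,u)\leq C^ne^{\varepsilon N/2}\sum_{i=0}^{\ell-1}e^{inP}Z_nZ_{N-(i+1)n}\leq e^{N(P+\varepsilon/2)+o(N)}.
\]
This is the second estimate, because $B_w(y)$ is a scalar multiple of $L_w$ up to the fixed conjugation made in the compact case.
\end{proof}

\begin{lemma}\label{lb}
Let $a$ be large. If~\eqref{range} holds and $P(s)>0$, then $\dim J_{\rm bd}(f_a)\geq s$, and the sequence $(Z_n(\tilde y))$ is unbounded for every $\tilde y\in T$.
\end{lemma}
\begin{proof}
Let $\varepsilon:=P/(d+4)$, and take $\varepsilon'$ and a large $N$ from Lemma~\ref{typical}. Put $l:=\lceil\varepsilon''N\rceil$, where $\varepsilon''\in(0,1)$ is independent of $N$ and will be chosen small.

By~\eqref{lattice}, the letters $r$ with $g_r(y)\notin T_N$ contribute at most $C\gamma^{-1}e^{-\gamma N^2/2}$ to $Z_1(y)$. Therefore
\[
e^{(l+N)P}\leq Z_{l+N+1}\leq Z_1\sup_{y\in T_N}Z_{l+N}(y)+o(1),
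\]
and we can fix $y\in T_N$ with $Z_{l+N}(y)\geq e^{(l+N)P}/(2Z_1)$. By Lemma~\ref{exc}, the words $w\in S^{l+N}$ with $\nu(w,y)\geq l$ contribute at most $e^{NP+o(N)}$ to this sum. So the others contribute at least $e^{NP}$. Since $Z_l\leq Z_1^l$, there is $w_0\in S^l$ such that
\[
\sum_{w\in\mathcal W}\varphi_w(g_{w_0}(y))\geq Z_1^{-l}e^{NP},\quad\text{where}\quad\mathcal W:=\{w\in S^N\colon\nu(w_0w,y)<l\}.
\]
For $w\in\mathcal W$ neither $w_0$ nor $w_0w$ is exceptional at $y$. Thus $\delta_{w_0}(y)>a^{-8l}$ and $\delta_{w_0w}(y)>a^{-16N}$. In particular, $\mathcal W$ is finite.

Put $K:=g_{w_0}(T_N)$. This is a compact set of positive volume in the interior of $T$. Let $w\in\mathcal W$ and $x=g_{w_0}(\tilde y)\in K$. By Lemma~\ref{lip}, the last coordinate of $g_w(x)$ is at most $\log(1/\delta_{w_0w}(\tilde y))\leq N^2$. Hence the maps
\[
S_w:=g_{w_0}\circ g_w,\quad w\in\mathcal W,
\]
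are injective contractions of $K$ into itself, with pairwise disjoint images. The $f_a$-orbits of the points of their limit set stay in a compact subset of $H_{\geq M}$. So this limit set is contained in $J_{\rm bd}(f_a)$.

By Lemma~\ref{dist}, $g_w$ is $C^1$ near $x$ with derivative $B_w(x)^{-1}$, and $\varphi_{w_0w}(\tilde y)\geq C^{-l}\varphi_{w_0w}(y)$. The first $l$ factors in~\eqref{Bw} and their inverses are bounded. With Lemma~\ref{lip} it follows that $\varphi_w(x)\geq C^{-l}\varphi_w(g_{w_0}(y))$ and $\varphi_{w_0w}(\tilde y)\geq(Ca^{8d})^{-l}\varphi_w(x)$. Lemma~\ref{lip} also shows that $g_{w_0}$ multiplies distances in $T_N$ by at least $(Ca^8)^{-l}$. If $\varepsilon''$ is small, we conclude that
\begin{equation}\label{mass}
\sum_{w\in\mathcal W}\varphi_w(x)\geq e^{N(P-\varepsilon'/2)}\quad\text{and}\quad Z_{l+N}(\tilde y)\geq e^{NP/2},
\end{equation}
and that near $x$ the map $S_w$ satisfies the first condition of Lemma~\ref{energy} with the matrix $e^{\varepsilon N}B_w(x)$. Since every $\tilde y\in T$ lies in $T_N$ for large $N$, the sequence $(Z_n(\tilde y))$ is unbounded.

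It remains to check~\eqref{crit}. Let $Z$ be the sum of $\varphi_w(x)$ over $\mathcal W\cap\mathcal G(x)$. By~\eqref{mass} and Lemma~\ref{typical}, $Z\geq e^{N(P-\varepsilon)}$. We give the words in $\mathcal W\cap\mathcal G(x)$ the probabilities $\varphi_w(x)/Z$ and the other words probability~$0$. The left hand side of~\eqref{crit} is then
\[
\frac{e^{s\varepsilon N}}{Z^2}\sum_{w\in\mathcal W\cap\mathcal G(x)}\varphi_w(x)\frac{|B_w(x)|^t}{|uB_w(x)|^t}\leq e^{N((d+3)\varepsilon-P)}=e^{-\varepsilon N}.
\]
For large $N$, Lemma~\ref{energy} gives $\dim J_{\rm bd}(f_a)\geq s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
At the two endpoints of the range~\eqref{range}, the quantity $a^{-\gamma}/\gamma$ equals $2\sqrt{\log a}/\log\log a$ and $1/\log\log a$. So for large $a$ it follows from~\eqref{eP} that the convex and strictly decreasing function $P$ has a unique zero $s_a$, which lies in the interior of this range. Lemmas~\ref{lb} and~\ref{ub} give
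\[
s_a\leq\dim J_{\rm bd}(f_a)\leq\dim J_{\rm r}(f_a)\leq s_a .
\]

Let $y\in H_{>0}$. Then $\tilde y:=\Lambda(y)\in T$ if $a\geq e^M$. The solutions of $f_a^{n+1}(x)=y$ in $Q\times\R$ are the points $x=g_w(\tilde y)$ with $w\in S^n$. For almost every $y$, all these points satisfy $Df_a^{n+1}(x)=DF(\tilde y)B_w(\tilde y)$. The series in the theorem then converges if and only if $\sum_nZ_n(\tilde y)$ does. The latter converges for $s$ slightly larger than $s_a$, since $P(s)<0$, and diverges for $s$ slightly smaller than $s_a$ by Lemma~\ref{lb}. As the terms decrease with $s$, the critical exponent is~$s_a$.
\end{proof}

\end{document}
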